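\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\EXP}{\mathbf{EXP}}
\newcommand{\bb}{\bullet}

\begin{document}

\title[Parametrizing real Hadamard matrices]{Parametrizing real Hadamard
matrices away from the first row and column}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sz\"oll\H{o}si's theorem that every real Hadamard
matrix of order $N\geq 12$ admits an affine orbit with $\frac N2+1$
parameters. One orthogonality relation shows that all the parameters can be
placed outside the first row and column. The family is then dephased from the
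start, and the independence of the parameters can be read off from its
entries. For large $N$ the same argument gives about $\frac N2+\log_2\log_2N$
parameters. We also obtain Sz\"oll\H{o}si's companion theorem on conference
matrices by a single unitary conjugation, without distinguishing cases.
\end{abstract}

\maketitle

\section{Introduction}
Unlike their real counterparts, complex Hadamard matrices can occur in
continuous families of inequivalent matrices. Many such families come from a
block construction of Di\c{t}\u{a} \cite{dita}. Tadej and \.Zyczkowski
\cite{TZ} catalogued those known in small orders, and asked whether a real
Hadamard matrix can be isolated among the complex ones. Sz\"oll\H{o}si
\cite{Sz} showed that this never happens in orders $N\geq4$. His main result
\cite[Theorem 3.5]{Sz} is that for $N\geq 12$ there is always an affine orbit
with $\frac N2+1$ parameters.

The tool of \cite{Sz} is an operation, called twisting below, which puts a
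phase into two columns (or rows) that agree up to sign. Pairs of columns alone
easily give $\frac N2-1$ parameters \cite[Section 1.2]{thesis}, so the work
lies in the last two. In \cite{Sz} they are obtained by twisting the first two
columns and the first two rows. Both steps disturb the border of $1$'s, and
restoring it may cancel a parameter. The proof therefore prepares the matrix
in a canonical form, dephases it twice, and follows selected entries through
these operations. Later Goyeneche \cite{G} studied twisting systematically,
and combined pairs of rows with pairs of columns to obtain larger families in
orders $8$ and $12$. A family of order $12$ with ten parameters is given in
\cite{LSO}. Twisting is also a special case of the rectangular trades of
\'O Cath\'ain and Wanless \cite{OW}, recently used by Burdette and Nicoar\u{a}
\cite{BN}.

In this note we take the last two parameters from rows $2,3$ and rows $4,5$
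instead. The twisting operation is the known one. What we add is the
observation that, for reasons of parity, the columns can always be paired
compatibly with both of these pairs of rows. The border is then never touched,
so the canonical form, the two dephasings and the tracking of entries all
become unnecessary. The argument also shows that $\frac N2+1$ is not the best
possible number in large orders. In the last section we give a short proof of
the other parametrization theorem of \cite{Sz}, which concerns conference
matrices.

\section{Preliminaries}
We use the terminology of \cite{Sz} and \cite{TZ}.

\begin{definition}
A matrix $H$ of order $N$ is a complex Hadamard matrix if its entries have
modulus $1$ and $H/\sqrt N$ is unitary. It is dephased if its first row and
first column contain only $1$'s. Two such matrices are equivalent if they
differ by permutations of rows and columns and by multiplication of rows and
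columns by numbers of modulus $1$.
\end{definition}

\begin{definition}\label{orbit}
We say that $H$ admits a $d$-parameter affine orbit if there are a dephased
matrix $K$ equivalent to $H$ and a $d$-dimensional space $\mathcal R$ of real
$N\times N$ matrices with zero first row and column, such that
\[
K\circ\EXP(\ii R)=\left[K_{jl}\,e^{\ii R_{jl}}\right]
\]
is a complex Hadamard matrix for every $R\in\mathcal R$.
\end{definition}

An equivalence class contains only finitely many dephased matrices, because
each of them is determined by the two permutations. Hence a matrix that admits
an affine orbit with $d\geq1$ is not isolated.

A real Hadamard matrix can be dephased by changes of sign. By orthogonality,
any two of its rows, or of its columns, differ in exactly $\frac N2$ places.
We also use the classical fact that $\frac N2$ is even when $N>2$.

\begin{definition}
Suppose that two rows, or two columns, of a matrix agree up to sign in each
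position. To twist them by $t\in\mathbb R$ is to multiply both by $e^{\ii t}$
in the positions where they are opposite.
\end{definition}

The following lemma is the content of \cite[Lemma 3.4]{Sz}. The use of a
unitary factor for deformations of this kind is also known; see \cite{Nic},
\cite[Section III]{G} and \cite[Lemma 2.1]{BN}.

\begin{lemma}\label{twist}
Twisting takes complex Hadamard matrices to complex Hadamard matrices.
\end{lemma}

\begin{proof}
Let $U(t)$ be the unitary $2\times2$ matrix which fixes $(1,1)^T$ and
multiplies $(1,-1)^T$ by $e^{\ii t}$. Twisting two rows amounts to multiplying
them on the left by $U(t)$, so it preserves unitarity. It does not change the
moduli of the entries. For columns, transpose.
\end{proof}

\section{Introducing parameters into real Hadamard matrices}
We can now prove the main theorem of \cite{Sz}. Below, $\chi_{A\times B}$
denotes the $N\times N$ matrix with $1$'s on $A\times B$ and $0$'s elsewhere.

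\begin{theorem}[Sz\"oll\H{o}si]\label{main}
For $N\geq12$, every real Hadamard matrix $H$ of order $N$ admits an affine
orbit with $\frac N2+1$ parameters.
\end{theorem}

\begin{proof}
Take $H$ dephased, with rows $\vr_1,\dots,\vr_N$. Let $S$ be the set of
columns where $\vr_2$ and $\vr_3$ differ, and $T$ the set where $\vr_4$ and
$\vr_5$ differ. Both have even size $\frac N2$. Their intersection also has
even size, because
\[
0=\langle \vr_2-\vr_3,\ \vr_4-\vr_5\rangle
\]
is a sum of $|S\cap T|$ terms $\pm4$. Thus $S$ and $T$ cut the set of columns
into four classes of even size. Split each class into pairs in any way, and
discard the pair containing the first column. Call the remaining pairs
$P_1,\dots,P_{N/2-1}$, and let $Q_j$ be the set of $\frac N2$ rows where the
two columns of $P_j$ differ.

Twist rows $2,3$ by $s$ and rows $4,5$ by $t$. Columns in the same class
receive the same factors, so the columns of $P_j$ are still opposite on $Q_j$
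and equal elsewhere. Now twist each $P_j$ by $x_j$. By Lemma \ref{twist} the
result is a complex Hadamard matrix. It equals $H\circ\EXP(\ii R)$, where
\begin{equation}\label{R}
R=s\,\chi_{\{2,3\}\times S}+t\,\chi_{\{4,5\}\times T}
+\sum_{j=1}^{N/2-1}x_j\,\chi_{Q_j\times P_j}.
\end{equation}
The first row and column of $R$ are zero, as the index $1$ lies in none of
$S,T,P_j,Q_j$. Since $\frac N2>4$, each $Q_j$ contains a row other than
$2,3,4,5$, so $x_j$ is itself an entry of $R$. Hence $R=0$ forces all $x_j=0$,
and then $s=t=0$. The matrices \eqref{R} therefore form a space of dimension
$\frac N2+1$.
\end{proof}

\begin{rem}
In any order $N\geq4$, twisting columns $2$ and $3$ of a dephased real
Hadamard matrix gives a one-parameter affine orbit. This covers the orders $4$
and $8$ in the question of Tadej and \.Zyczkowski.
\end{rem}

\begin{rem}
The sum $\sum_l H_{2l}H_{3l}H_{4l}H_{5l}$ equals $4|S\cap T|-N$. So the
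evenness of $|S\cap T|$ is a form of the known fact that such a sum is
congruent to $N$ modulo $8$; see \cite{CMW}.
\end{rem}

As an illustration, take the matrix $H_{12}$ displayed in
\cite[Section 3]{Sz}. Here $S=\{2,5,6,7,8,10\}$ and $T=\{3,4,5,6,11,12\}$. We
discard $\{1,9\}$ and give the parameters $a,b,c,d,e$ to the pairs $\{2,7\}$,
$\{3,4\}$, $\{5,6\}$, $\{8,10\}$, $\{11,12\}$. With $\bb$ standing for zero,
the matrix \eqref{R} is
{\scriptsize
\[
\left[\begin{array}{cccccccccccc}
\bb&\bb&\bb&\bb&\bb&\bb&\bb&\bb&\bb&\bb&\bb&\bb\\
\bb&s+a&\bb&\bb&s&s&s+a&s&\bb&s&\bb&\bb\\
\bb&s+a&\bb&\bb&s&s&s+a&s&\bb&s&\bb&\bb\\
\bb&\bb&t+b&t+b&t+c&t+c&\bb&d&\bb&d&t+e&t+e\\
\bb&\bb&t+b&t+b&t+c&t+c&\bb&d&\bb&d&t+e&t+e\\
\bb&\bb&b&b&\bb&\bb&\bb&\bb&\bb&\bb&e&e\\
\bb&a&\bb&\bb&c&c&a&\bb&\bb&\bb&e&e\\
\bb&a&b&b&\bb&\bb&a&d&\bb&d&e&e\\
\bb&\bb&b&b&c&c&\bb&d&\bb&d&\bb&\bb\\
\bb&\bb&\bb&\bb&c&c&\bb&d&\bb&d&e&e\\
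\bb&a&\bb&\bb&\bb&\bb&a&d&\bb&d&\bb&\bb\\
\bb&a&b&b&c&c&a&\bb&\bb&\bb&\bb&\bb
\end{array}\right].
\]}

In large orders there is room for more than two pairs of rows, and the
pigeonhole principle supplies the required parity. We have not seen the
resulting bound in the literature.

\begin{proposition}\label{more}
Let $k\geq3$. Every real Hadamard matrix $H$ of order $N\geq 2^{2^{k-1}}+2k$
admits an affine orbit with $\frac N2-1+k$ parameters.
\end{proposition}

\begin{proof}
Take $H$ dephased. We choose $k$ disjoint pairs among rows $2,\dots,N$, one at
a time. The first $m$ pairs divide the columns into $2^m$ classes, possibly
empty, according to which of these pairs differ in a given column. We arrange
that all classes have even size; for $m=0$ this holds because $N$ is even.

Let $m<k$. For each of the $N-1-2m$ available rows, record the parity of the
number of $-1$'s in each class. There are only $2^{2^m}<N-1-2m$ possible
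records, so two rows have the same one. These rows differ in an even number of
places within each class. Taking them as the next pair thus splits every class
into two parts of even size.

Now pair the columns within the final classes, discard the pair containing the
first column, and twist the $k$ pairs of rows and then the $\frac N2-1$ pairs
of columns. As in the proof of Theorem \ref{main}, we get dephased complex
Hadamard matrices. Since $2^{2^{k-1}}>2k$, we have $\frac N2>2k$, so every
column parameter appears alone in a row outside the chosen pairs. The row
parameters occupy disjoint pairs of rows, and so all parameters are
independent.
\end{proof}

For instance, there are always $\frac N2+2$ parameters when $N\geq24$, and
$\frac N2+3$ when $N\geq264$.

\section{Introducing a parameter by way of conference matrices}
The matrix $U(t)$ also explains the second construction of \cite{Sz}.

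\begin{definition}
A symmetric conference matrix of order $N$ is a symmetric matrix $C$ with
$0$'s on the diagonal and $\pm1$'s elsewhere, such that $C^2=(N-1)I$.
\end{definition}

For such a $C$, the matrix $I+\ii C$ is complex Hadamard. The next result is
\cite[Theorem 4.2]{Sz}, where it is proved by counting signs in several cases.
It was generalized in \cite[Theorem 4.2]{LSO} by checking the orthogonality of
each type of pair of rows. We construct the same family, which has conjugate
phases in two rows and in the corresponding columns (see also \cite{GT}). The
order $2$ must be excluded, since there all complex Hadamard matrices are
equivalent.

\begin{theorem}[Sz\"oll\H{o}si]\label{conf}
If $C$ is a symmetric conference matrix of order $N>2$, then $I+\ii C$ admits
a one-parameter affine orbit.
\end{theorem}

\begin{proof}
After conjugating by a diagonal sign matrix, we may assume that the first row
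of $C$ is $(0,1,\dots,1)$. Multiply every row and every column of $I+\ii C$,
except the first, by $-\ii$. This gives a symmetric dephased matrix $D$ which,
outside its first row and column, has $-1$'s on the diagonal and $\pm\ii$'s
elsewhere. Put
\[
D(t)=WDW^\ast,\qquad W=1\oplus U(t)\oplus I_{N-3},
\]
so that $D(t)/\sqrt N$ is unitary.

The block of $D$ in rows and columns $2,3$ is
$B=\left[\begin{smallmatrix}-1&b\\ b&-1\end{smallmatrix}\right]$ with
$b=\pm\ii$. It has the eigenvectors $(1,\pm1)^T$, so it commutes with $U(t)$
and is unchanged in $D(t)$. Outside $B$, rows $2,3$ agree up to sign and are
twisted by $t$, while columns $2,3$ agree up to sign and are twisted by $-t$.
No other entry changes. Hence $D(t)=D\circ\EXP(\ii tR)$ for a fixed real
matrix $R$ with zero first row and column. Finally $R\neq0$: the rows of $B$
are orthogonal, so rows $2,3$ of $D$ are opposite in exactly half of the other
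$N-2$ columns.
\end{proof}

Thus both parametrization theorems of \cite{Sz} follow from one $2\times2$
unitary matrix, applied away from the first row and column. By Proposition
\ref{more}, the number of parameters available for every real Hadamard matrix
of order $N$ exceeds $\frac N2$ by at least $\log_2\log_2N-O(1)$. We do not
know whether the coefficient $\frac12$ can be improved for all real Hadamard
matrices.

\end{document}
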